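# A short proof of global well-posedness for the capillary two-fluid model with common pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Wu and Zhang proved that the capillary two-fluid model with common pressure is globally well posed in $\mathbb R^3$ for small $H^3\times H^2$ data, with no low-frequency assumption. We give a short, self-contained proof. It uses one undifferentiated energy inequality and one heat-type estimate for a single fluid without pressure. We then prove the theorem in $\mathbb R^2$, where a further argument is needed, and recover the decay and instability theorems of the same authors.

## 1. Introduction

For $j\in\{+,-\}$ consider, in $\mathbb R^d$,

$$
\begin{aligned}
&\partial_tR_j+\operatorname{div}(R_ju_j)=0,\\
&\partial_t(R_ju_j)+\operatorname{div}(R_ju_j\otimes u_j)+\alpha_j\nabla P=\operatorname{div}(\alpha_j\mathbb S_j)+\sigma_jR_j\nabla\Delta R_j,\\
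&R_j=\alpha_j\rho_j,\qquad \alpha_++\alpha_-=1,\qquad P=\rho_+^{\gamma_+}=\rho_-^{\gamma_-}.
\end{aligned}\tag{1}
$$

Here $\mathbb S_j=\mu_j(\nabla u_j+\nabla u_j^{T})+\lambda_j\operatorname{div}u_j\,\mathrm{Id}$. The constants satisfy $\gamma_j\ge1$ and $\sigma_j,\ \mu_j,\ 2\mu_j+\lambda_j>0$.

Sums run over $j=\pm$, a bar denotes the value at $R=(1,1)$, and $\|\cdot\|$ is the $L^2(\mathbb R^d)$ norm. Put

$$
n_j=R_j-1,\quad p=P-\bar P,\quad U=(n,u),\quad z=(\nabla n,u),\quad Z=(z,p),\quad \mathcal H^k=H^{k+1}\times H^k .
$$

**Theorem 1.** *Let $d\in\{2,3\}$. There are $\delta_0,C>0$ such that, if $K_0:=\|U_0\|_{\mathcal H^2}\le\delta_0$, then (1) has a unique solution $U\in C([0,\infty);\mathcal H^2)$ with $U(0)=U_0$. It satisfies $\partial_tU\in C([0,\infty);H^1\times L^2)$, $\partial_tn\in C((0,\infty);H^2)$, and*

$$
\|Z(t)\|_{H^2}^2+\int_0^t\|\nabla Z\|_{H^2}^2\,d\tau\le CK_0^2,\qquad \|n(t)\|\le CK_0(1+t)^{1/2}.\tag{2}
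$$

For $d=3$ this is the main theorem of Wu, Wu and Zhang [9, Theorem 1.1], with three misprints corrected.

- The first term of their estimate (1.12) must be squared, as one sees at $t=0$.
- Their assertion $\partial_tn\in C([0,\infty);H^2)$ must exclude $t=0$. Take $n_0=0$ and $\operatorname{div}u_0\notin H^2$.
- The capillary coefficient is $\sigma_j$, as in their (1.1) and their proof. Their (1.8) prints $\alpha_j$.

### Previous results

Bresch, Desjardins, Ghidaglia and Grenier [1] constructed global weak solutions for density-dependent viscosities. Small global strong solutions in $\mathbb R^3$ were obtained under an additional $L^1$ assumption by Cui, Wang, Yao and Zhu [2] and, for constant viscosities, by Li, Wang, Wu and Zhang [5]. Wu, Yao and Zhang treated data in $\dot B^s_{1,\infty}$; see the account in [9]. The low-frequency assumption was removed in [9].

Theorems in critical Besov spaces are stated in [10, 11]. They include a time-uniform bound for $n$ in the same space as $u$. That bound fails for the linearized system: a velocity at frequency $|\xi|\ll1$ can generate a density larger by a factor of order $|\xi|^{-1}$, as in the computation at the end of Section 5. We do not use those theorems.

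### What is new

**A simpler proof for $d=3$.** Sections 2 and 3 contain the whole proof, including local existence. The proof in [9] carries the degenerate pressure coupling through every order of differentiation. We use its structure only at order zero, where it gives $\nabla z\in L^2_tL^2_x$. This is exactly the norm needed to treat the *entire* pressure force, linear part included, as a source at top order for all time. The linear problem then decouples into two pressureless fluids, each governed by a constant $2\times2$ matrix.

This removes the following parts of the proof in [9]:

- the higher-order energy estimates (Lemma 3.3 there);
- the comparison between the true and the linearized pressure;
- the differentiated cross estimates (Lemma 3.4 there, for $k=1,2$);
- the appeal to an external local existence theorem.

**A proof for $d=2$.** Remark 1.3 of [9] asserts that the same argument works in the plane. However, step (3.3) there bounds $\|n\|_{L^\infty}$ using only the smallness of $\|Z\|_{H^2}$, which is impossible in $\mathbb R^2$. Indeed, $n=\phi\,(\bar\alpha_-,-\bar\alpha_+)$ has $p=0$, and a logarithmic cutoff $\phi$ of fixed height can have $\|\nabla\phi\|_{H^2}$ arbitrarily small. Section 4 supplies the missing bound.

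**Decay and instability.** Section 5 derives the other two theorems of [9] without spectral analysis of the coupled system.

### Borrowed ideas

The energy identity comes from [1], and the multiplier $\nabla n$ goes back to Matsumura and Nishida [6]. Both are used in [9]. The parabolic character of viscous capillary fluids is known from [3, 4], and Xu [10] treats the pressure as a source at high frequencies. The variable-coefficient acoustic energy of Section 4 is in the spirit of Métivier and Schochet [7]. Section 5 uses Schonbek's Fourier splitting [8].

## 2. Two preliminaries

Set
$$|U|_*=\|n\|_{L^\infty}+\|z\|_{H^2}.$$
We work where $|U|_*\le\delta$, with $\delta$ small and fixed. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ are independent of $\delta$ and of time. Until Section 3.3, $d$ may be $2$ or $3$.

### 2.1 The pressure

Let $v_j=v_j(P)=P^{-1/\gamma_j}$, so that $\alpha_j=R_jv_j$. The constraint $\alpha_++\alpha_-=1$ determines $P$ as a smooth function of $R$, through

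$$
\sum R_jv_j(P)=1,\qquad \kappa\,dP=\sum v_j\,dR_j,\qquad \kappa:=-\sum R_jv_j'(P)>0.\tag{3}
$$

Define
$$W(R)=\int_{\bar P}^{P(R)}\Big(\sum R_jv_j(y)-1\Big)dy .$$
The integrand vanishes at $y=P(R)$ and has $y$-derivative close to $-\bar\kappa$. Hence

$$
W\approx p^2,\qquad h_j:=\frac{\partial W}{\partial R_j}=\int_{\bar P}^Pv_j(y)\,dy,\qquad R_j\nabla h_j=\alpha_j\nabla p.\tag{4}
$$

### 2.2 The pressureless system

Dividing the momentum equation by $R_j$ gives

$$
\partial_tu_j+v_j\nabla p-\sigma_j\nabla\Delta n_j=R_j^{-1}\operatorname{div}(\alpha_j\mathbb S_j)-u_j\cdot\nabla u_j.\tag{5}
$$

With $L_ju_j=\bar v_j\operatorname{div}\mathbb S_j$, system (1) therefore reads

$$
\partial_tn_j+\operatorname{div}u_j=f_j,\qquad \partial_tu_j-L_ju_j-\sigma_j\nabla\Delta n_j=g_j,\tag{6}
$$

where $F(U)=(f,g)$ is given by

$$
f_j=-\operatorname{div}(n_ju_j),\qquad g_j=-v_j\nabla p+(v_j-\bar v_j)\operatorname{div}\mathbb S_j+R_j^{-1}\mathbb S_j\nabla\alpha_j-u_j\cdot\nabla u_j .
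$$

The source $N=(\nabla f,g)$ in the equation for $z$ has the form

$$
N=A(n)\nabla^2z+B(n)(z\otimes\nabla z)+D(n)z,\qquad A(0)=0,\tag{7}
$$

with smooth coefficients. The last term is the pressure force.

Let $X^k_T=C([0,T];\mathcal H^k)\cap L^2(0,T;\mathcal H^{k+1})$.

**Lemma 2.** *Let $k\in\{1,2\}$, $U_0\in\mathcal H^k$ and $(f,g)\in L^2(0,T;\mathcal H^{k-1})$. The linear system (6) has a unique solution in $X_T^k$, and*

$$
\sup_{[0,T]}\|\nabla^kz\|^2+\int_0^T\|\nabla^{k+1}z\|^2\lesssim\|\nabla^kz_0\|^2+\int_0^T\|\nabla^{k-1}N\|^2.\tag{8}
$$

*Proof.* Drop the index $j$, take the Fourier transform, and first let $f=g=0$. The part of $\hat u$ orthogonal to $\xi$ decays like $e^{-\bar v\mu|\xi|^2t}$. The remaining unknown $Y=(|\xi|\hat n,\ i\xi\cdot\hat u/|\xi|)$ solves

$$
\partial_tY=|\xi|^2\begin{pmatrix}0&-1\\ \sigma&-\bar v(2\mu+\lambda)\end{pmatrix}Y .
$$

This matrix has negative trace and positive determinant, so its eigenvalues have negative real part. For general sources, Duhamel's formula gives the unique solution and the bound

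$$
|\hat z(t,\xi)|\lesssim e^{-c|\xi|^2t}|\hat z_0(\xi)|+\int_0^te^{-c|\xi|^2(t-\tau)}|\hat N(\tau,\xi)|\,d\tau.\tag{9}
$$

The kernel has norm $O(|\xi|^{-1})$ in $L^2_t$ and $O(|\xi|^{-2})$ in $L^1_t$. Young's inequality in $t$ and Plancherel's theorem give (8). The lower norms are controlled by

$$
\|z(t)\|\lesssim\|z_0\|+\int_0^t\|N\|,\qquad n(t)=n_0+\int_0^t(f-\operatorname{div}u).\tag{10}
$$

Continuity in time follows by dominated convergence. ∎

## 3. Proof of Theorem 1 in three dimensions

### 3.1 The a priori estimate

**Proposition 3.** *If $U\in X^2_T$ solves (1) and $|U|_*\le\delta$ on $[0,T]$, then (2) holds on $[0,T]$, with $C$ independent of $T$.*

*Proof.* The Sobolev inequalities $\|\phi\|_{L^\infty}\lesssim\|\phi\|_{H^2}$ and $\|\phi\|_{L^4}^2\lesssim\|\phi\|_{H^1}\|\nabla\phi\|$ give

$$
\|z\|_{L^\infty}\lesssim\delta,\qquad \||z|^2\|\lesssim\delta\|\nabla z\|,\qquad \||\nabla z|^2\|\lesssim\delta\|\nabla^2z\|.\tag{11}
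$$

In particular, the mass equations give $\|\partial_tn\|\lesssim\|\nabla z\|$.

*Step 1: order zero.* Let
$$E=\int\Big(W+\frac12\sum\big(R_j|u_j|^2+\sigma_j|\nabla n_j|^2\big)\Big)\approx\|Z\|^2 .$$
Multiply the momentum equations in (1) by $u_j$. By (4), the pressure and capillary terms contribute
$$\int R_ju_j\cdot\nabla(h_j-\sigma_j\Delta n_j)=\int(h_j-\sigma_j\Delta n_j)\,\partial_tR_j .$$
Summing over $j$ and using $\alpha_j=\bar\alpha_j+O(\delta)$, we get
$$E'=-\sum\int\alpha_j\mathbb S_j:\nabla u_j\le-c\|\nabla u\|^2 .$$

Next let $I=\sum\int u_j\cdot\nabla n_j$. Multiply (5) by $\nabla n_j$ and sum. Since $\sum v_j\nabla n_j=\kappa\nabla p$ exactly,

$$
I'+\int\kappa|\nabla p|^2+\sum\sigma_j\|\Delta n_j\|^2
=-\sum\int\Big(\alpha_j\mathbb S_j:\nabla\frac{\nabla n_j}{R_j}+(u_j\cdot\nabla u_j)\cdot\nabla n_j+\partial_tn_j\operatorname{div}u_j\Big).
$$

The integrand on the right is $O\big(|\nabla u|(|\nabla z|+|z|^2)\big)$. By (11), the right side is at most $C\|\nabla u\|\|\nabla z\|$. Hence, for a small fixed $\eta>0$, the functional $\mathcal E=E+\eta I$ satisfies

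$$
\mathcal E\approx\|Z\|^2,\qquad \mathcal E'+c\|\nabla Z\|^2\le0.\tag{12}
$$

As $|p|\lesssim|n|$, we obtain $\|Z(t)\|^2+\int_0^t\|\nabla Z\|^2\lesssim K_0^2$.

*Step 2: top order.* By (7),
$$|\nabla N|\lesssim\delta|\nabla^3z|+\delta|\nabla^2z|+|\nabla z|^2+|\nabla z|+|z|^2 .$$
Thus (11) and interpolation give $\|\nabla N\|\lesssim\delta\|\nabla^3z\|+\|\nabla z\|$. Apply (8) with $k=2$ and absorb the $\delta$ term:

$$
\|\nabla^2z(t)\|^2+\int_0^t\|\nabla^3z\|^2\lesssim\|\nabla^2z_0\|^2+\int_0^t\|\nabla z\|^2.\tag{13}
$$

The right side is $O(K_0^2)$ by Step 1. Interpolation gives the bounds on $z$ in (2).

*Step 3: the remaining norms.* Since $p$ is a smooth function of $n$, the chain rule and (11) give
$$\|\nabla p\|_{H^1}\lesssim\|z\|_{H^1},\qquad \|\nabla^2p\|_{H^1}\lesssim\|\nabla z\|_{H^1}.$$
Together with Step 1, this proves the bounds on $p$. Finally,
$$\|n(t)\|\le\|n_0\|+C\int_0^t\|\nabla z\|\lesssim K_0(1+t)^{1/2}.\qquad∎$$

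### 3.2 Local existence

Put $[U]_T=\sup_{[0,T]}|U|_*+\|\nabla^3z\|_{L^2(0,T;L^2)}$.

**Lemma 4.** *There is $c_1\in(0,1)$ such that, if $U_0\in\mathcal H^2$ and $|U_0|_*\le c_1\delta$, then (1) has a solution in $X_T^2$ with $T=\delta^2$ and $[U]_T\le\delta$.*

*Proof.* Let $T\le\delta^2$. By (8), (10) and $H^2\subset L^\infty$, the solution of (6) with a given source $F$ satisfies

$$
\|U\|_{X_T^k}\lesssim\|U_0\|_{\mathcal H^k}+\|F\|_{L^2\mathcal H^{k-1}},\qquad [U]_T\lesssim|U_0|_*+\|F\|_{L^2\mathcal H^1}.\tag{14}
$$

We claim that, if $[U]_T,[\tilde U]_T\le\delta$, then for $k=1,2$

$$
\|F(U)-F(\tilde U)\|_{L^2\mathcal H^{k-1}}\lesssim\delta\|U-\tilde U\|_{X^k_T},\qquad \|F(U)\|_{L^2\mathcal H^1}\lesssim\delta^2.\tag{15}
$$

Note that $\|n\|_{W^{1,\infty}}\lesssim\delta$ and $\|n-\tilde n\|_{W^{k-1,\infty}}\lesssim\|U-\tilde U\|_{\mathcal H^k}$. The difference of the leading terms in (7) is
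$$A(n)\nabla^2(z-\tilde z)+(A(n)-A(\tilde n))\nabla^2\tilde z .$$
It obeys the first bound in (15), because $\|A(n)\|_{W^{1,\infty}}\lesssim\delta$ and $\|\nabla^2\tilde z\|_{L^2H^{k-1}}\lesssim\delta$.

At each time, the differences of the other terms of $N$ in $H^{k-1}$, and of $f$ in $L^2$, are $O(\|U-\tilde U\|_{\mathcal H^k})$. This follows from $H^2\subset L^\infty$, $H^1\cdot H^1\subset L^2$ and $H^2\cdot H^1\subset H^1$. Integration in time supplies a factor $\sqrt T\le\delta$. The same products give $\|F(U)\|_{\mathcal H^1}\lesssim\delta\|\nabla^3z\|+\delta$, and hence the second bound.

By (14) and (15), the map sending $U$ to the solution of (6) with data $U_0$ and source $F(U)$ is a contraction of the closed set $\{U\in X^2_T:[U]_T\le\delta\}$, provided $c_1$ and $\delta$ are small. ∎

### 3.3 Conclusion

*Existence.* In $\mathbb R^3$ we have $\|n\|_{L^\infty}\lesssim\|\nabla n\|_{H^1}$. So Proposition 3 gives, for some $C_1\ge1$,

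$$
\sup_{[0,T]}|U|_*\le\delta\quad\Longrightarrow\quad\sup_{[0,T]}|U|_*\le C_1K_0.\tag{16}
$$

Enlarge $C_1$ so that also $|U_0|_*\le C_1K_0$, and take $\delta_0=c_1\delta/C_1$. Lemma 4 advances the solution by time $\delta^2$ while keeping $|U|_*\le\delta$. Then (16) restores $|U|_*\le c_1\delta$. Repeating this gives a global solution satisfying (2).

*Uniqueness.* For $k=1$, the proof of the difference bound in (15) used only $|U|_*,|\tilde U|_*\le\delta$. Suppose another solution in $C([0,\infty);\mathcal H^2)$ agrees with $U$ at time $t_0$. By continuity it satisfies this condition for a short time afterwards. By (14) and (15) with $k=1$, it equals $U$ during that time. Hence the two solutions agree for all time.

*Time regularity.* Equation (6) gives $\partial_tU\in C([0,\infty);\mathcal H^0)$. For almost every $t_0$ we have $U(t_0)\in\mathcal H^3$. On $[t_0,t_0+\delta^2]$, apply (14) and (15) to $U$ and its spatial translate $U^h$. This gives $\|F(U^h)-F(U)\|_{L^2\mathcal H^1}=O(|h|)$, so $\nabla F(U)\in L^2\mathcal H^1$. Lemma 2, applied to $\nabla U$, shows that $U$ is continuous in $\mathcal H^3$ on this interval. Therefore $\partial_tn_j=-\operatorname{div}(R_ju_j)\in C((0,\infty);H^2)$.

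This proves Theorem 1 for $d=3$. ∎

## 4. Two dimensions

Only (16) used $d=3$. In the plane we obtain it by balancing the growth of $\|n\|$ against decay of $\|\nabla^2n\|$.

**Lemma 5.** *Let $d\in\{2,3\}$. Under the hypotheses of Proposition 3, with $K_0\le\delta$, there is a functional $\mathcal J\approx\|\nabla Z\|^2$ such that $\mathcal J'+c\|\nabla^2Z\|^2\le0$.*

*Proof of Theorem 1 for $d=2$.* Since $\mathcal J$ is nonincreasing, (2) gives $(1+t)\mathcal J(t)\le\mathcal J(0)+\int_0^t\mathcal J\lesssim K_0^2$. By Agmon's inequality,
$$\|n\|_{L^\infty}^2\lesssim\|n\|\,\|\nabla^2n\|\lesssim K_0(1+t)^{1/2}\cdot K_0(1+t)^{-1/2}.$$
Thus (16) holds when $K_0\le\delta$, and Section 3.3 applies unchanged. ∎

*Proof of Lemma 5.* Let $\Gamma=\|\nabla^2Z\|$. By (2), $\|Z\|_{H^2}\lesssim\delta$. We claim that

$$
\||Z||\nabla Z|\|+\||Z|^3\|\lesssim\delta\Gamma,\qquad \int(|\nabla Z|+|Z|^2)^3\lesssim\delta\Gamma^2.\tag{17}
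$$

For the first bound, use $\|\nabla Z\|^2\lesssim\|Z\|\Gamma$. When $d=2$, combine it with $\|Z\|_{L^\infty}^2\lesssim\|Z\|\Gamma$. When $d=3$, combine it with $\|Z\|_{L^3}\lesssim\delta$ and $\dot H^1\subset L^6$. The second bound follows from the first, since integration by parts gives $\int|\nabla Z|^3\lesssim\int|Z||\nabla Z||\nabla^2Z|$.

Write $a\simeq b$ if $\|a-b\|\lesssim\delta\Gamma$. Set

$$
\begin{gathered}
\theta=\sum\bar v_jn_j,\qquad w=\sum\bar v_ju_j,\qquad \beta=\sum\alpha_jv_j,\\
Q_j=L_ju_j+\sigma_j\nabla\Delta n_j,\qquad G_j=\partial_t(R_ju_j)+\alpha_j\nabla p .
\end{gathered}
$$

Note that $\bar\alpha_j=\bar v_j$, $\bar\beta=\sum\bar v_j^2$ and $v_j-\bar v_j=O(|p|)$. By (3),

$$
\theta=\sum R_j(\bar v_j-v_j),\qquad \nabla\theta=\kappa\nabla p+\sum(\bar v_j-v_j)\nabla n_j,\qquad \kappa\,\partial_tp=\sum v_j\partial_tn_j.\tag{18}
$$

Equations (1), (6) and (18) now give

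$$
\begin{gathered}
\nabla\partial_tn_j\simeq-\nabla\operatorname{div}u_j,\qquad \partial_tu_j+\bar v_j\nabla p\simeq Q_j\simeq G_j,\\
\bar\kappa\nabla(v_j\partial_tp)\simeq-\bar v_j\nabla\operatorname{div}w,\qquad \Delta\theta\simeq\bar\kappa\Delta p .
\end{gathered}\tag{19}
$$

Indeed, each error is pointwise $O(\delta|\nabla^2Z|+|Z||\nabla Z|+|Z|^3)$. The computations below are justified because $\partial_tU\in L^2\mathcal H^1$ and $\partial_t^2n\in L^2L^2$.

*Velocity and capillary energy.* Let $J=\frac12\sum(\|\nabla u_j\|^2+\sigma_j\|\Delta n_j\|^2)$. Use (19) and the identity $\int\nabla\phi\cdot\Delta u_j=\int\nabla\phi\cdot\nabla\operatorname{div}u_j$. The capillary terms cancel, leaving

$$
J'\le-c\|\nabla^2u\|^2+\int\nabla p\cdot\nabla\operatorname{div}w+C\delta\Gamma^2.\tag{20}
$$

*Acoustic energy.* Differentiating the last identity of (18) in time gives the wave equation
$$\partial_t(\kappa\,\partial_tp)=\sum v_j\operatorname{div}(\alpha_j\nabla p-G_j)+\sum\partial_tv_j\,\partial_tn_j .$$
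Multiply by $\partial_tp$ and put $\mathcal A=\frac12\int(\kappa|\partial_tp|^2+\beta|\nabla p|^2)$. Then
$$\mathcal A'=\sum\int G_j\cdot\nabla(v_j\partial_tp)+O\Big(\int(|\partial_tn|+|\nabla p|)^3\Big).$$
By (17) and (19),

$$
\begin{aligned}
\bar\kappa\mathcal A'&=-\int\Big(\sum\bar v_jQ_j\Big)\cdot\nabla\operatorname{div}w+O(\delta\Gamma^2),\\
\tfrac12\big(\|\operatorname{div}w\|^2\big)'&=-\int\Big(\sum\bar v_jQ_j-\bar\beta\nabla p\Big)\cdot\nabla\operatorname{div}w+O(\delta\Gamma^2).
\end{aligned}
$$

Hence $\mathcal B=\bar\beta^{-1}\big(\bar\kappa\mathcal A-\frac12\|\operatorname{div}w\|^2\big)$ satisfies

$$
\mathcal B'=-\int\nabla p\cdot\nabla\operatorname{div}w+O(\delta\Gamma^2).\tag{21}
$$

Moreover, $\|\bar\kappa\,\partial_tp+\operatorname{div}w\|\lesssim\delta\|\nabla z\|$ by (18) and (11). Therefore $\mathcal B=\frac{\bar\kappa}2\|\nabla p\|^2+O(\delta\|\nabla Z\|^2)$.

*Cross term.* For $I_1=\sum\int\operatorname{div}u_j\,\Delta n_j$, (19) gives

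$$
\begin{aligned}
I_1'&=\sum\Big(\|\nabla\operatorname{div}u_j\|^2-\int Q_j\cdot\nabla\Delta n_j\Big)-\int\Delta p\,\Delta\theta+O(\delta\Gamma^2)\\
&\le C\|\nabla^2u\|^2-c\big(\|\nabla^3n\|^2+\|\nabla^2p\|^2\big)+C\delta\Gamma^2 .
\end{aligned}
$$

By this and (20)–(21), $\mathcal J=J+\mathcal B+\eta I_1$ has the required properties when first $\eta$ and then $\delta$ are chosen small. ∎

## 5. Decay and instability

This section is not needed for Theorem 1. Let $d=3$ and $0\le s\le1$; constants may now depend on $s$. Let $N_0$ be the norm of $U_0$ in $\dot B^s_{1,\infty}$, or in $\dot B^{1/2}_{1,1}$ if $s=\frac12$. Put $q=\frac34-\frac s2$.

**Theorem 6.** *If $\varepsilon=K_0+N_0$ is small enough, then*
$$(1+t)^{-1/2}\|n(t)\|+\|Z(t)\|+(1+t)^{1/2}\|\nabla Z(t)\|_{H^1}\lesssim\varepsilon(1+t)^{-q}.$$
*Suppose also that $s>\frac12$, $n_0=0$, $\operatorname{div}u_{0,+}=0$, and $|\xi|^{-1}|\xi\cdot\hat u_{0,-}(\xi)|\ge c_0|\xi|^{-s}$ near $\xi=0$, with $c_0>0$. Then $\min_j\|n_j(t)\|\ge c\,t^{s/2-1/4}$ for some $c>0$ and all large $t$.*

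These are Theorems 1.4 and 1.6 of [9]. The lower bound in their (1.18) is printed with $|\xi|^{s}$ and must be read with $|\xi|^{-s}$. Otherwise, near $\xi=0$, it would admit data covered by the case $s=0$, for which $n$ decays.

*Proof.* We use only two consequences of the Besov assumption: $|\hat U_0(\xi)|\lesssim\varepsilon|\xi|^{-s}$, and $\|U_0\|_{\dot H^{-1}}\lesssim\varepsilon$ when $s=\frac12$. Let
$$M=M(t)=\varepsilon+\sup_{\tau\le t}(1+\tau)^q\|Z(\tau)\| .$$

*Derivatives.* Lemma 5 and (12) give $t\mathcal J(t)\lesssim\mathcal E(t/2)$. For $t\ge1$, start (13) at $\tau\in[t-1,t]$ and average over $\tau$. This gives $\|\nabla^2z(t)\|^2\lesssim\mathcal J(t-1)$. Using also $\|\nabla^2p\|\lesssim\|\nabla z\|$, and (2) for $t\le2$, we get

$$
\|\nabla Z(t)\|_{H^1}\lesssim M(1+t)^{-q-1/2},\qquad \|n(t)\|\lesssim\varepsilon+M\int_0^t(1+\tau)^{-q-1/2}d\tau\lesssim M(1+t)^{s/4}.\tag{22}
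$$

*Low frequencies.* Write the velocity equation as
$$\partial_tu_j-Q_j+\bar v_j\bar\kappa^{-1}\nabla\theta=\tilde g_j,\qquad \tilde g_j=g_j+\bar v_j\bar\kappa^{-1}\nabla\theta .$$
By (18), $\|(f,\tilde g)\|_{L^1}\lesssim\|n\|\|\nabla Z\|+\|Z\|_{H^2}^2$. Since $s\le1$, (22) yields

$$
\int_0^t\|(f,\tilde g)\|_{L^1}\lesssim M^2(1+t)^{s/2}.\tag{23}
$$

Define $m\ge0$ by $m^2=\bar\kappa^{-1}|\hat\theta|^2+\sum(\sigma_j|\xi|^2|\hat n_j|^2+|\hat u_j|^2)$. In $\partial_tm^2$ the pressure and capillary terms cancel, and the viscous terms are nonpositive. So for $|\xi|\le1$ we have $\partial_tm^2\le Cm\|(f,\tilde g)\|_{L^1}$, and

$$
m(t,\xi)\lesssim|\hat U_0(\xi)|+M^2(1+t)^{s/2}.\tag{24}
$$

*Fourier splitting.* By (18), $|\theta|\approx|p|$ and $\|\nabla\theta\|\lesssim\|\nabla Z\|$. Thus $\mathcal E\approx\int m^2d\xi$ and $\int|\xi|^2m^2d\xi\lesssim\|\nabla Z\|^2$. For $0<r\le1$, (12) gives
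$$\mathcal E'+c_2r^2\mathcal E\le Cr^2\int_{|\xi|\le r}m^2\,d\xi .$$
Choose $r^{-2}=1+c_2t/2$. By (24),
$$(r^{-4}\mathcal E)'\le C(\varepsilon+M^2)^2(1+t)^{s-1/2}.$$
Integration gives $M\lesssim\varepsilon+M^2$, so $M\lesssim\varepsilon$ by continuity. With (22), this proves the upper bounds, except the one for $n$ when $s\le\frac12$. In that case (24) gives
$$\|n\|^2\lesssim r^{-2}\|\nabla n\|^2+\int_{|\xi|\le r}|\xi|^{-2}m^2\,d\xi\lesssim\varepsilon^2(1+t)^{s-1/2}.$$

*Growth.* Let $\chi=n_+/\bar v_+-n_-/\bar v_-$ and $\omega=u_+/\bar v_+-u_-/\bar v_-$. The term $\nabla\theta$ cancels from the equation for $\omega$. Hence
$$|\partial_t\hat\omega|\lesssim|\xi|^2m+\|\tilde g\|_{L^1},\qquad |\partial_t\hat\chi+i\xi\cdot\hat\omega|\lesssim|\xi|\,\|n\|\|u\|\lesssim|\xi| .$$
Let $t\ge1$, $0<a\le1$ and $|\xi|\le at^{-1/2}$. Then $t|\xi|^2\le a^s$ and $1\le t^{s/2}\le a^s|\xi|^{-s}$. By (23) and (24), $|\hat\omega(\tau)-\hat\omega(0)|\lesssim a^s|\xi|^{-s}$ for $\tau\le t$. Consequently
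$$|\hat\chi(t,\xi)|\ge(c_0/\bar v_--Ca^s)\,t|\xi|^{1-s}$$
once $a$ is small. Fix $a$ so that the bracket is positive. Integrating the square over $|\xi|\le at^{-1/2}$ gives $\|\chi(t)\|\ge c\,t^{s/2-1/4}$.

For each $j$, $\chi$ is a linear combination of $n_j$ and $\theta$. Since $\|\theta\|$ is bounded and $s>\frac12$, the lower bound for $\|n_j\|$ follows. ∎

## References

1. D. Bresch, B. Desjardins, J.-M. Ghidaglia, E. Grenier, *Global weak solutions to a generic two-fluid model*, Arch. Ration. Mech. Anal. 196 (2010), 599–629.
2. H. Cui, W. Wang, L. Yao, C. Zhu, *Decay rates for a nonconservative compressible generic two-fluid model*, SIAM J. Math. Anal. 48 (2016), 470–512.
3. R. Danchin, B. Desjardins, *Existence of solutions for compressible fluid models of Korteweg type*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 97–133.
4. M. Kotschote, *Strong solutions for a compressible fluid model of Korteweg type*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 679–696.
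5. Y. Li, H. Wang, G. Wu, Y. Zhang, *Global existence and decay rates for a generic compressible two-fluid model*, arXiv:2108.06974.
6. A. Matsumura, T. Nishida, *The initial value problem for the equations of motion of viscous and heat-conductive gases*, J. Math. Kyoto Univ. 20 (1980), 67–104.
7. G. Métivier, S. Schochet, *The incompressible limit of the non-isentropic Euler equations*, Arch. Ration. Mech. Anal. 158 (2001), 61–90.
8. M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Ration. Mech. Anal. 88 (1985), 209–222.
9. G. Wu, Y. Wu, Y. Zhang, *Global well-posedness and critical stability for a generic compressible two-fluid model*, arXiv:2611.39417.
10. F. Xu, *The maximal regularity and its application to a multi-dimensional non-conservative viscous compressible two-fluid model with capillarity effects in $L^p$-type framework*, arXiv:2201.05960.
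11. F. Xu, M. Chi, *The unique global solvability and optimal time decay rates for a multi-dimensional compressible generic two-fluid model with capillarity effects*, arXiv:1912.05169.
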